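\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IS}{\mathrm{IS}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\fr}{fr}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
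\newcommand{\oM}{\overline{M}}

\title[Lattices of incompressible surfaces]
{Lattices of incompressible surfaces and contractibility
of the Kakimizu complex of every link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L\subset S^3$ be an oriented link and $\IS(L)$ Kakimizu's complex of
incompressible spanning surfaces. Pan, You, Zhou and Chen recently showed that
$\IS(L)$ is contractible for knots, and for non-split links satisfying a
condition on linking numbers. We prove that it is contractible for every link,
split or not, and that so is every non-empty truncation by Euler
characteristic. We prove the same for the analogous complex of any non-zero
class in $H_2(M,\bd M)$, where $M$ is any compact connected oriented irreducible
$3$-manifold. In that setting, and for non-split links, the fixed-point set of
every group of symmetries is empty or contractible, and it is non-empty if the
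group is finite. This answers the questions of Przytycki and Schultens about
incompressible surfaces. The main step is to show that the isotopy classes,
lifted to the infinite cyclic cover, form a lattice. No minimal surfaces are
used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $L\subset S^3$ be an oriented link and $E(L)$ its exterior. A \emph{spanning
surface} for $L$ is the part in $E(L)$ of an oriented surface bounded by $L$. It
may be disconnected, but it has no closed component. The complex $\IS(L)$ has a
vertex for each ambient isotopy class of incompressible spanning surfaces, and a
simplex for each finite set of classes that can be represented by pairwise
disjoint surfaces. Kakimizu \cite{Kak92} defined it and showed that it is
connected when $L$ is non-split.

Przytycki and Schultens \cite{PS12} studied the surfaces of minimal genus, in the
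wider setting of a class $\alpha\in H_2(M,\bd M)$ with prescribed boundary
$\gamma$. They use a stricter notion of adjacency, defined in the infinite cyclic
cover, which differs from disjointness only for disconnected surfaces. They
proved that their complex is contractible, that fixed-point sets of groups of
mapping classes are empty or contractible, and that finite groups have fixed
points. They asked whether the first two results extend to incompressible
surfaces, both for links and for a suitably defined complex
$\IS(M,\gamma,\alpha)$. The difficulty is that Kakimizu's cut-and-paste operation
must then be followed by compressions, whose outcome was not known to be well
defined.

The strongest result so far is due to Pan, You, Zhou and Chen \cite{PYZC}. Using
least-area surfaces, they proved that $\IS(K)$ and its genus truncations are
contractible for a knot $K$. They also proved contractibility for non-split links
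whose linking numbers force all spanning surfaces to be connected. They left open
general links, fixed-point sets and general Haken manifolds. For split links,
Banks \cite{Banks} described the complex, with the stricter adjacency, when there
are two non-split pieces.

\subsection{Results}

For $\ell\in\Z\cup\{\infty\}$, a subscript $\ell$ denotes the full subcomplex on
the surfaces with $-\chi\le\ell$. For knots these are the genus truncations of
\cite{PYZC}, indexed differently.

\begin{thmA}
For every oriented link $L\subset S^3$, the complex $\IS(L)$ is contractible. So
is every non-empty truncation $\IS_\ell(L)$.
\end{thmA}

Now let $M$ be a compact connected oriented irreducible $3$-manifold, possibly
closed and possibly with compressible boundary. Let
$0\ne\alpha\in H_2(M,\bd M;\Z)$, and let $\gamma\subset\bd M$ be an oriented
multicurve representing $\bd\alpha$. We ask only that $\gamma$ be \emph{reduced}
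(\S\ref{ssec:defs}). Every $\alpha$ admits such a $\gamma$, and the multicurves
allowed in \cite{PS12} are reduced. The complex $\IS(M,\gamma,\alpha)$ is given in
Definition~\ref{dfn:complex}. It is acted on by the group $\Mod(M,\gamma,\alpha)$
of mapping classes that preserve, up to a common sign, the dual of $\alpha$ in
$H^1(M)$ and the co-oriented isotopy class of $\gamma$.

\begin{thmB}
The complex $\IS(M,\gamma,\alpha)$ is contractible. More generally, suppose that
$\IS_\ell(M,\gamma,\alpha)$ is non-empty and that $G\le\Mod(M,\gamma,\alpha)$.
Then the fixed-point set of $G$ in $\IS_\ell(M,\gamma,\alpha)$ is empty or
contractible, and it is non-empty if $G$ is finite.
\end{thmB}

For a non-split link, let $\gamma$ be the boundary of a spanning surface and
$\alpha$ its class. Write $\IS^1(L)$ for the full subcomplex of
$\IS(E(L),\gamma,\alpha)$ on the surfaces without closed components. It has the
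vertices of $\IS(L)$ and the adjacency of \cite{PS12}.

\begin{thmC}
For every non-split link $L$ and every $G\le\Mod(E(L),\gamma,\alpha)$, the
conclusions of Theorem~B hold for $\IS_\ell(L)$ and for $\IS^1_\ell(L)$.
\end{thmC}

Symmetries that reverse $L$, such as strong inversions, are included. All three
theorems rest on the following structure.

\begin{dfn}\label{dfn:periodic}
A \emph{periodic lattice} is a non-empty lattice $\Lambda$ with an automorphism
$s$ such that $x\le sx$ for all $x$, and such that for all $x,y$ there is an $n$
with $y\le s^nx$. The complex $X(\Lambda)$ has the $s$-orbits as vertices, and a
finite set of orbits spans a simplex if its union is totally ordered. A
\emph{complexity} is an $s$-invariant function $\nu\colon\Lambda\to\Z$, bounded
below, with
\[
 \nu(x\vee y)+\nu(x\wedge y)\le\nu(x)+\nu(y).
\]
\end{dfn}

\begin{thmD}
The complex $\IS(M,\gamma,\alpha)$ is isomorphic to $X(\cL)$ for a periodic
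lattice $\cL$ on which $-\chi$ is a complexity. The group
$\Mod(M,\gamma,\alpha)$ acts through automorphisms and anti-automorphisms of
$\cL$.
\end{thmD}

\subsection{Where the lattice theorem sits}

The cut-and-paste operation in the cyclic cover is Kakimizu's \cite{Kak92}.
Przytycki and Schultens showed that it is well defined in minimal genus, and
Haettel \cite[\S9.7]{Haettel} observed that vertex stars are then semilattices.
The closest precursors of Theorem~D are in \cite[\S3.4 and \S5.2]{PYZC}: there
compressions are performed away from a given neighbour, and the resulting surface
is shown to be equal or adjacent to every common neighbour of two vertices at
distance $2$. We turn this into a least upper bound property for arbitrary pairs.
It determines the compressed surface uniquely, so Kakimizu's projection is well
defined for incompressible surfaces (Remark~\ref{rem:projection}).

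The complex $X(\Lambda)$ is modelled on Bestvina's normal form complex
\cite{Bestvina}, and was studied for abstract lattices by Haettel and Huang
\cite{HH}. Our complexities are the L-convex functions of discrete convex analysis
\cite{Murota}. The contraction in Step~1 of Theorem~\ref{thm:comb} is in essence
that of \cite{Bestvina,PS12}. We add truncations and arbitrary symmetry groups,
with no finiteness or completeness hypothesis. Reduced surfaces are a variant of
the reduced cycles of Bestvina, Bux and Margalit \cite{BBM}.

\subsection{The shape of the argument}

A surface in the class $\alpha$ is the jump set of an integer-valued height
function on the cyclic cover, and we order these functions pointwise. For two
surfaces with the fewest intersections, the maximum of their height functions
becomes the least upper bound once it has been compressed. Closed components may
appear in this process, and we discard only those that bound a local extremum. For
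links, the remaining closed components are removed afterwards by a homotopy
retraction. For a split link we cover $\IS(L)$ by contractible subcomplexes, one
for each system of splitting spheres, and compare it with the contractible complex
of McCullough and Miller \cite{MM}.

\subsection*{Organisation}

Section~\ref{sec:inputs} collects facts about product regions.
Section~\ref{sec:complex} defines the complex and compares surfaces in the cyclic
cover, and \S\ref{sec:lattice} proves Theorem~D. Section~\ref{sec:comb} is purely
combinatorial. Theorems B and C are proved in \S\ref{sec:nonsplit}, and Theorem~A
in \S\ref{sec:split}, which ends with the questions that remain.

\section{Geometric inputs}\label{sec:inputs}

We work in the PL category. In this section $V$ is an orientable $3$-manifold that
is an increasing union of compact irreducible submanifolds, and
$\Gamma\subset\bd V$ is a locally finite family of disjoint closed curves.
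Surfaces are orientable, properly embedded and locally finite, with compact
components and with boundary in $\Gamma$. They are \emph{incompressible}: no
component is a sphere, and every component is $\pi_1$-injective. Isotopies are
ambient and fix $\bd V$.

Different surfaces may share boundary curves, so we call two of them
\emph{disjoint} if they meet only in $\Gamma$. They are \emph{in general position}
if, apart from curves of $\Gamma$, they meet in a locally finite family of
interior closed curves along which they cross. These curves are their
\emph{circles}. A null-homotopic circle is \emph{trivial}; it bounds a disc in
each surface.

A \emph{product region} between $F$ and $G$ is an embedded copy $W$ of
$\Sigma\times[0,1]$, where $\Sigma$ is a compact connected surface and each
interval over $\bd\Sigma$ is collapsed to a point, whose \emph{sides}
$P=\Sigma\times0$ and $Q=\Sigma\times1$ lie in $F$ and $G$. It is \emph{full} if
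$\bd P\subset\Gamma$, so that its sides are whole components, and \emph{partial}
otherwise. It is \emph{clean} if $W\cap F=P$ and $W\cap G=Q$. Pushing $F$ across a
clean partial region removes circles. The pair $(F,G)$ is \emph{tight} if it is in
general position and has neither a trivial circle nor a clean partial region.
Disjoint surfaces are tight.

We use two results of Waldhausen
\cite[Propositions 5.4 and 3.1, Corollary 3.2]{Wald68}.
\begin{itemize}
\item[(W1)] Isotopic connected surfaces $C,C'$ in general position have a product
region with sides $P\subset C$ and $Q\subset C'$ such that $P\cap C'=\bd P$, and
such that $Q\cap C=\bd Q$ or $P$ is a disc.
\item[(W2)] A connected incompressible surface properly embedded in a product
region $W$, with boundary in the side $Q$, cobounds a product region in $W$ with a
subsurface of $Q$. Disjoint such surfaces with boundary in $\bd Q$ are levels of a
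product structure on $W$.
\end{itemize}
The lemmas below are fixed-boundary forms of familiar statements; compare
\cite[Proposition~4.8]{Sakuma} and \cite[\S1]{Banks}. We prove them because our
surfaces may be $\bd$-compressible.

\begin{lem}\label{lem:inner}
Let $W$ be a product region with sides $P,Q$ and with $W\cap G=Q$. Let $F$ be
disjoint from $P$ and in general position with $G$, without trivial circles. If
$F$ meets $\Int W$, then $W$ contains a clean product region between $F$ and $G$,
one side of which is the closure of a component of $F\cap\Int W$.
\end{lem}

\begin{proof}
Each such closure is cut from $F$ along essential curves, so it is incompressible
in $W$. Its boundary lies in $Q$. Apply (W2) and take an innermost region.
\end{proof}

\begin{lem}\label{lem:hered}
If $(F,G)$ is tight, then so is $(F_0,G_0)$ for any unions of components
$F_0\subset F$ and $G_0\subset G$.
\end{lem}

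\begin{proof}
By symmetry it suffices to treat $G_0=G$. Let $W$ be a clean partial region for
$(F_0,G)$. If $F\setminus F_0$ misses $W$, then $W$ is clean for $(F,G)$.
Otherwise Lemma~\ref{lem:inner}, applied to $F\setminus F_0$, gives a clean region
for $(F,G)$ inside $W$. It is partial because $W$ is.
\end{proof}

\begin{lem}[Tightening]\label{lem:tighten}
Let $(F,G)$ be tight, with $F$ possibly empty, and let $H$ be compact and disjoint
from $F$. Move $H$ by an isotopy fixing $F$ into general position with $G$, with
as few circles as possible. Then $(H,G)$ is tight.
\end{lem}

\begin{proof}
If there is a trivial circle, take a disc $D\subset G$ that is innermost among
those bounded by circles of $H\cap G$, and the disc $D'\subset H$ with the same
boundary. The disc $D$ misses $F$, since $F\cap G$ has no trivial circle. The
sphere $D\cup D'$ bounds a ball. No component of an incompressible surface lies in
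a ball in $\Int V$, so this ball misses $F$ and meets $H$ only in $D'$. Pushing
$D'$ across it removes circles.

If $W$ is a clean partial region for $(H,G)$, then $F$ misses $\Int W$, by
Lemma~\ref{lem:inner} and the tightness of $(F,G)$. Pushing $H$ across $W$ removes
circles.
\end{proof}

\begin{lem}\label{lem:parallel}
If $C,C'$ are connected and isotopic and $(C,C')$ is tight, then they are disjoint
and cobound a full product region.
\end{lem}

\begin{proof}
Take $W$ as in (W1). If $W$ is full we are done. Otherwise $P$ is not a disc,
since there is no trivial circle, so $Q\cap C=\bd Q$. We show that $W$ is clean,
which contradicts tightness. If $C$ met $\Int W$, the closure $C_0$ of some
component of $C\setminus P$ would lie in $W$. Then $\bd C_0$ is a non-empty union
of components of $\bd P$ that is null-homologous modulo $2$ in $W\simeq P$, so
$\bd C_0=\bd P$. Thus $C=P\cup C_0$ is a closed incompressible surface in the
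handlebody $W$, which is impossible. The same applies to $C'$.
\end{proof}

\begin{lem}[Disjointness]\label{lem:disjoint}
Let $(H,G)$ be tight, and let $C\subset H$ and $D\subset G$ be components. If $C$
is isotopic to a surface disjoint from $D$, then $C$ is disjoint from $D$.
\end{lem}

\begin{proof}
The pair $(D,C)$ is tight by Lemma~\ref{lem:hered}. Let $C'$ be isotopic to $C$
and disjoint from $D$. By Lemma~\ref{lem:tighten} we may assume that $(C',C)$ is
tight, so $C'$ and $C$ cobound a product region $W$. If $D$ crosses $C$, then $D$
meets $\Int W$, and every piece of the connected surface $D$ in $W$ has a circle
in its boundary. Lemma~\ref{lem:inner} gives a clean partial region for $(D,C)$, a
contradiction.
\end{proof}

\section{The Kakimizu complex and the cyclic cover}\label{sec:complex}

\subsection{Surfaces, heights, simplices}\label{ssec:defs}

Since $M$ is oriented, we identify orientations of hypersurfaces with
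co-orientations. A \emph{pocket} of a co-oriented hypersurface in $M$ or in
$\bd M$ is a complementary component whose frontier is non-empty and is
co-oriented everywhere inwards or everywhere outwards. The hypersurface is
\emph{reduced} if it has no pocket. Deleting the frontier of a pocket does not
change the homology class.

Fix $\alpha\ne0$ and a reduced $\gamma$ representing $\bd\alpha$. The curves of
$\gamma$ are essential, and parallel ones are coherently oriented. A
\emph{spanning surface} for $(M,\gamma,\alpha)$ is a properly embedded oriented
surface in the class $\alpha$ whose boundary is isotopic to $\gamma$. Closed
components are allowed. A pocket of a spanning surface has closed frontier, since
otherwise it would contain a pocket of the boundary multicurve. In particular a
spanning surface without closed components is reduced.

Let $\oM\to M$ be the $\Z$-cover classified by the dual of $\alpha$, with deck
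transformation $\tau$, and let $\Gamma$ be the preimage of $\gamma$. The cover is
disconnected if $\alpha$ is not primitive, but it has no compact component. It is
a union of copies of $M$ cut along an incompressible surface, so
\S\ref{sec:inputs} applies to it.

A \emph{height function} for a spanning surface $S$ is an integer-valued locally
constant function $f$ on the complement of the preimage of $S$, which increases by
$1$ across that preimage and satisfies $f\circ\tau=f+1$. It exists and is unique
up to an additive constant. We write $S=S_f$. Isotopies of $M$ lift to $\oM$, and
so act on height functions. The difference of two height functions descends to
$M$. Inequalities between them are meant wherever both sides are defined.

\begin{dfn}\label{dfn:complex}
The vertices of $\IS(M,\gamma,\alpha)$ are the ambient isotopy classes of reduced
incompressible spanning surfaces. Distinct vertices span a simplex if, in some
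order, they have pairwise disjoint representatives with height functions
$f_0\le f_1\le\dots\le f_r\le f_0+1$.
\end{dfn}

For two surfaces this is the adjacency of \cite{PS12}. For a knot, a closed
component would bound a region containing a pocket, and we recover $\IS(K)$.

\subsection{Cuts}

Until \S\ref{ssec:free}, spanning surfaces have boundary exactly $\gamma$,
isotopies fix the boundary, and \emph{disjoint} has the meaning of
\S\ref{sec:inputs}.

A \emph{cut} is a closed codimension-zero submanifold $A\subset\oM$ whose frontier
$\fr A$ is a compact properly embedded surface with boundary in $\Gamma$. It is
\emph{reduced} if neither $A$ nor the closure of its complement has a compact
component. It is \emph{essential} if in addition $\fr A$ is incompressible. We
write $A\preceq B$ if $A$ is isotopic to a subset of $B$; we may then make the two
frontiers disjoint. Taking closures of complements reverses $\preceq$, so every
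statement about cuts has a dual.

The closure $A_f$ of $\{f\ge1\}$ is a cut, and its frontier projects
homeomorphically to $S_f$. It is reduced if and only if $S_f$ is. Indeed, a pocket
lifts to a compact component of $A_f$ or of the closure of its complement.
Conversely, the maximum of $f$ on a compact component of $A_f$ is attained on a
lift of a pocket, and dually.

If $A$ is reduced, no closed component of $\fr A$ bounds a compact submanifold of
$\oM$. In particular none lies in a ball.

\begin{lem}\label{lem:difference}
Let $A\preceq B$ be essential cuts with disjoint frontiers. Then the closure of
$A\setminus B$ is a disjoint union of clean full product regions between $\fr A$
and $\fr B$. Hence $A\cup B$ is isotopic to $B$, and $A\cap B$ is isotopic to $A$.
\end{lem}

\begin{proof}
Let $A'\subset B$ be isotopic to $A$, with $\fr A'$ disjoint from $\fr B$. By
Lemma~\ref{lem:tighten}, an isotopy fixing $\fr B$ makes $(\fr A',\fr A)$ tight.
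By Lemma~\ref{lem:disjoint} the three frontiers are then pairwise disjoint. By
Lemma~\ref{lem:parallel}, each component $C$ of $\fr A$ cobounds a full product
region $W_C$ with its image $C'\subset\fr A'$.

The co-orientations of $C$ and $C'$ are parallel across $W_C$. If
$\bd C\ne\emptyset$, this holds because their oriented boundaries agree. If $C$ is
closed, the contrary would give $2[C]=0$ in $H_2(\oM)$, and $C$ would bound a
compact submanifold. Put $\varepsilon_C=1$ if $W_C$ lies on the $A$-side of $C$,
and $\varepsilon_C=-1$ otherwise. Then, off the frontiers,
\[
 1_A-1_{A'}=\sum_C\varepsilon_C\,1_{W_C},
\]
because the two sides have compact support and the same jumps. So
$A\setminus B\subset A\setminus A'$ is covered by the $W_C$ with
$\varepsilon_C=1$.

By (W2), any component of the three frontiers that meets $\Int W_C$ is a level of
$W_C$. Two components of the frontier of a reduced cut cannot be levels of $W_C$,
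since two consecutive ones would bound a compact component. So $\Int W_C$ misses
$\fr A$ and $\fr A'$, and contains at most one level of $\fr B$. If
$\varepsilon_C=1$, then $W_C\subset A$. Since $C'\subset B$, the part of $W_C$
outside $B$ is empty or is the region between $C$ and that level.
\end{proof}

\begin{lem}[Two conditions at once]\label{lem:two}
Let $A,B,Z$ be essential cuts with $(\fr A,\fr B)$ tight and $A\preceq Z$.
\begin{enumerate}
\item If $B\preceq Z$, then $A\cup B\preceq Z$.
\item If $A\subset B$ and $Z\preceq B$, then $Z$ is isotopic to a cut between $A$
and $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Arrange that $Z\supset A$, with disjoint frontiers. By Lemma~\ref{lem:tighten}, an
isotopy fixing $\fr A$ makes $(\fr Z,\fr B)$ tight, and it preserves $Z\supset A$.
In both cases $\fr Z$ can be isotoped off $\fr B$, so the two are disjoint by
Lemma~\ref{lem:disjoint}. By Lemma~\ref{lem:difference}, $Z$ is isotopic to
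$Z\cup B$ in case (1), and to $Z\cap B$ in case (2).
\end{proof}

\subsection{Simplification}

Let $k$ be the height function of any spanning surface. If $S_k$ has a pocket,
delete its frontier, changing $k$ only over the pocket. If $S_k$ is reduced but
compressible, compress it once, changing $k$ only over the handle. Repeat. A
compression lowers $\sum_C(2-\chi(C))^2$, summed over the components. A deletion
does not raise this sum, and it lowers the number of components. So the process
ends with a height function $j$ whose surface is reduced and incompressible. We
call $j$ a \emph{simplification} of $k$. In particular $\IS(M,\gamma,\alpha)$ is
non-empty.

\begin{lem}\label{lem:simplify}
Let $j$ be a simplification of $k$, and let $Z$ be an essential cut. If
$A_k\preceq Z$ then $A_j\preceq Z$, and if $Z\preceq A_k$ then $Z\preceq A_j$. If
$S_k$ has no sphere component, then $-\chi(S_j)\le-\chi(S_k)$.
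\end{lem}

\begin{proof}
By duality it suffices to assume $A_k\subset Z$, with disjoint frontiers, and to
consider one step that enlarges $A_k$.

Suppose that the step adds a compact complementary component. Every complementary
component of $Z$ is non-compact and lies in a complementary component of $A_k$. So
the added component lies in $Z$.

Suppose that it adds a $2$-handle with core $D$, so that $A_k$ is reduced. Make
$D$ transverse to $\fr Z$. An innermost disc cut from $D$ by $\fr Z$ forms a
sphere with a disc in $\fr Z$, and this sphere misses $\fr A_k$. The ball that it
bounds also misses $\fr A_k$, because $A_k$ is reduced. Pushing $\fr Z$ across the
ball fixes $\fr A_k$ and removes intersections with $D$. Eventually $D$, and with
it a thin handle, lies in $Z$.

Finally, no step raises the sum of $-\chi$ over the components that are not
spheres.
\end{proof}

\section{The lattice theorem}\label{sec:lattice}

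\subsection{The order}

Let $\cL^\bd$ be the set of classes, under isotopy fixing $\bd M$, of height
functions of reduced incompressible spanning surfaces with boundary $\gamma$. Put
$x\le y$ if $f\le g$ for some $f\in x$ and $g\in y$. This relation is reflexive
and transitive. Call the pair $f\in x$, $g\in y$ \emph{minimal} if $S_f$ and $S_g$
are in general position, with the fewest circles among all such pairs.

\begin{lem}\label{lem:lift}
If $(f,g)$ is minimal, then the preimages of $S_f$ and $S_g$ in $\oM$ are tight.
In particular $(\fr A_f,\fr A_g)$ is tight.
\end{lem}

\begin{proof}
The pair $(S_f,S_g)$ is tight by Lemma~\ref{lem:tighten}, so there is no trivial
circle upstairs. Let $W$ be a clean product region for the two preimages. It is
the closure of a complementary component, so it can meet a translate $\tau^nW$,
$n\ne0$, only where a side meets the translate of the same side. But each side
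lies in one component of a preimage, which misses its translates. Thus $W$ embeds
in $M$ as a clean product region, and it cannot be partial. The last assertion
follows from Lemma~\ref{lem:hered}.
\end{proof}

\begin{prop}\label{prop:order}
For $f\in x$ and $g\in y$, we have $x\le y$ if and only if $A_f\preceq A_g$. The
relation $\le$ is a partial order.
\end{prop}

\begin{proof}
Clearly $x\le y$ implies $A_f\preceq A_g$, and the latter condition does not
depend on the representatives. Among minimal pairs, choose $(f,g)$ to minimise
\[
 q(f,g)=\sum_R\,(f-g)(R)^2,
\]
where $R$ runs over the components of $M\setminus(S_f\cup S_g)$. We claim that
$A_f\preceq A_g$ implies $\min(f,g)\in x$. This gives $x\le y$. Since the choice
is symmetric in $f$ and $g$, it also gives antisymmetry.

By Lemmas \ref{lem:lift}, \ref{lem:disjoint} and \ref{lem:difference}, the closure
of $\{f\ge1,\ g\le0\}$ is a union of full product regions. Let $W$ be one of them,
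with sides $C\subset\fr A_f$ and $D\subset\fr A_g$. Any lifted component of $S_f$
other than $C$ is disjoint from $C$, hence from $D$ by Lemma~\ref{lem:disjoint}.
If it meets $\Int W$, it is therefore parallel to $D$, and by the same lemma it is
disjoint from every lifted component of $S_g$. The same holds with $f$ and $g$
exchanged. So the two preimages meet $W$ in disjoint levels. Since $S_f$ and $S_g$
have no pockets, all these levels are co-oriented from $C$ towards $D$.

Going from $C$ to $D$, the positive function $f-g$ rises by $1$ at each level of
$f$ and falls by $1$ at each level of $g$. Its maximum $m$ on $W$ is attained on a
layer $W_0$ that begins with a level of $f$ and ends with a level of $g$. As in
Lemma~\ref{lem:lift}, $W_0$ embeds in $M$. Exchange its two sides, that is,
replace $(f,g)$ by $(f-1_{W_0},\,g+1_{W_0})$. This gives another minimal pair in
the same classes, and it changes $q$ by $(m-2)^2-m^2$. Hence $m=1$ and $W=W_0$.

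The set $\{f>g\}\subset\oM$ is the union of the translates of $\{f\ge1,\ g\le0\}$.
So the closure of its image in $M$ is a union of clean full product regions on
which $f-g=1$. Each lies on the positive side of a component of $S_f$ and on the
negative side of a component of $S_g$, so they are pairwise disjoint. Pushing
$S_f$ across all of them carries $f$ to $\min(f,g)$.
\end{proof}

\subsection{Joins and meets}

\begin{prop}\label{prop:join}
The poset $\cL^\bd$ is a lattice. If $f\in x$, $g\in y$ is a minimal pair, then
every simplification of $\max(f,g)$ represents $x\vee y$, and every simplification
of $\min(f,g)$ represents $x\wedge y$. The function $\nu=-\chi$ satisfies
$\nu(x\vee y)+\nu(x\wedge y)\le\nu(x)+\nu(y)$.
\end{prop}

\begin{proof}
Near a circle, in suitable normal coordinates $u,v$, we have $f=a+1_{\{u>0\}}$ and
$g=b+1_{\{v>0\}}$. If $a=b$, the maximum and the minimum jump along the boundaries
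of opposite quadrants. If $a\ne b$, they agree with $f$ and $g$ in some order.
Near a curve of $\Gamma$, each of them jumps along exactly one of the two sheets.
So $k=\max(f,g)$ and $k'=\min(f,g)$ are height functions of embedded spanning
surfaces.

Cut $S_f$ and $S_g$ along their circles. Each piece belongs to exactly one of
$S_k$ and $S_{k'}$, so
\[
 \chi(S_k)+\chi(S_{k'})=\chi(S_f)+\chi(S_g).
\]
Neither surface has a sphere component, because there is no trivial circle.

Let $j$ be a simplification of $k$. Since $A_k=A_f\cup A_g$,
Lemma~\ref{lem:simplify} gives $A_f,A_g\preceq A_j$. Suppose that $h$ represents an
upper bound of $x$ and $y$. Then $A_k\preceq A_h$ by Lemmas \ref{lem:lift} and
\ref{lem:two}(1), and so $A_j\preceq A_h$ by Lemma~\ref{lem:simplify}. By
Proposition~\ref{prop:order}, $j$ represents the least upper bound. The meet is
dual. The inequality follows from the displayed equality and
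Lemma~\ref{lem:simplify}.
\end{proof}

\subsection{Freeing the boundary}\label{ssec:free}

Let $T$ be a torus in $\bd M$ that meets $\gamma$. Fix a reference height function
$f_*$ with boundary $\gamma$. For $x=[f]\in\cL^\bd$, let $b_T(x)$ be the constant
value of $f-f_*$ on $T$. Simplification does not change this value, so
$b_T(x\vee y)=\max(b_T(x),b_T(y))$, and dually.

Consider an isotopy, supported in a collar of $T$, that turns $T$ against the
co-orientation until each curve of $\gamma\cap T$ reaches the next one. It induces
an automorphism $\mu_T$ of $\cL^\bd$ that raises $b_T$ by $1$. These automorphisms
commute with each other and with $x\mapsto x+1$. If $S_f$ is vertical in the
collar, then $\mu_Tf-f$ takes the values $0$ and $1$ there, and vanishes
elsewhere. Representatives $f\le g$ can be made vertical simultaneously, by adding
an external collar, and $g-f$ is then constant on the collar. Therefore
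\begin{equation}\label{eq:spin}
 x\le\mu_Tx,\qquad\text{and}\qquad
 x\le y,\ \ b_T(x)<b_T(y)\ \Longrightarrow\ \mu_Tx\le y .
\end{equation}
Write $b=(b_T)_T$ and $\mu^v=\prod_T\mu_T^{v_T}$. Put
\[
 \cL=\{x\in\cL^\bd:b(x)=0\},\qquad N(x)=\mu^{-b(x)}x,\qquad sx=N(x+1).
\]
If there is no such torus, then $\cL=\cL^\bd$ and $sx=x+1$.

\begin{lem}\label{lem:N}
The set $\cL$ is a sublattice, $N\colon\cL^\bd\to\cL$ is a lattice homomorphism,
and $(\cL,s)$ is a periodic lattice with complexity $-\chi$. The elements of $\cL$
correspond to the classes of height functions of reduced incompressible spanning
surfaces under arbitrary ambient isotopy.
\end{lem}

\begin{proof}
The formulae for $b_T$ show that $\cL$ is a sublattice, and \eqref{eq:spin} shows
that $N$ preserves the order. Let $z\in\cL$ lie above $N(x)$ and $N(y)$, and put
$v=b(x\vee y)$. Then $\mu^vz\ge\mu^{b(x)}z\ge x$, and likewise $\mu^vz\ge y$. So
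$z\ge N(x\vee y)$. Thus $N$ preserves joins, and dually meets.

The difference of two height functions is bounded, so $x\le x+1$ and $y\le x+n$
for large $n$. Applying $N$ gives the axioms for $s$. The function $-\chi$ is
bounded below, since the number of disc components is at most the number of curves
of $\gamma$.

An ambient isotopy between two surfaces with boundary $\gamma$ traces a loop in the
space of oriented multicurves isotopic to $\gamma$. On a surface of genus at least
$2$ this space is simply connected. On a torus its fundamental group is infinite
cyclic, generated by the rotation above. Both facts follow from the homotopy type
of the homeomorphism group of a surface \cite{Scott}. So if the two height
functions have the same $b$, the loop is null-homotopic, and the isotopy can be
modified in a collar to fix $\bd M$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~D]
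By Lemma~\ref{lem:N}, the vertices of $\IS(M,\gamma,\alpha)$ are the $s$-orbits in
$\cL$. We compare the simplices.

Let $f_0\le\dots\le f_r\le f_0+1$ have pairwise disjoint surfaces, boundaries
included. Their boundary curves lie in families of coherently oriented parallel
curves. Each difference $f_i-f_j$ takes only two values, so within each family the
curves of any two surfaces alternate. Divide each family into consecutive blocks
containing one curve of every surface. Squeeze each block to a single curve, and
move the resulting multicurve to $\gamma$. The inequalities persist. Applying $N$
gives $x_0\le\dots\le x_r\le sx_0$ in $\cL$, which is a simplex of $X(\cL)$.

Conversely, let $x_0<\dots<x_r<sx_0$ in $\cL$, and take $f_0\in x_0$. By
\eqref{eq:spin}, $sx_0\le x_0+1$. Repeated use of Lemma~\ref{lem:two}(2) gives cuts
\[
 A_{f_0}\subset Z_1\subset\dots\subset Z_r\subset A_{f_0+1},
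\]
with $Z_i$ isotopic to the cut of a representative of $x_i$. After each step we
push the new frontier off the previous ones. Away from $\Gamma$, the frontiers of
the $Z_i$ are then disjoint and lie in the fundamental domain $\{f_0=0\}$. So
$Z_i=A_{f_i}$ for height functions $f_0\le\dots\le f_r\le f_0+1$ whose surfaces
meet only in $\gamma$. Proposition~\ref{prop:order} gives $f_i\in x_i$. Spreading
the boundary curves apart realises the simplex.

Finally, a representative $h$ of an element of $\Mod(M,\gamma,\alpha)$ has a lift
$\bar h$ with $\bar h\tau=\tau^{\pm1}\bar h$, and it acts on height functions by
$f\mapsto\pm f\circ\bar h^{-1}$. Since $N$ preserves the order, $x\le y$ holds in
$\cL$ exactly when there are representatives $f\le g$ whose surfaces have the same
boundary. This condition does not refer to the position of $\gamma$. So $\bar h$
induces an automorphism commuting with $s$, or an anti-automorphism conjugating
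$s$ to $s^{-1}$.
\end{proof}

\section{Contractibility for periodic lattices}\label{sec:comb}

\subsection{Standard tools}

We use the following facts from \cite[\S10]{Bjorner}. Complexes carry the weak
topology, and a poset is identified with its order complex.
\begin{itemize}
\item[(O)] Order-preserving maps $\phi\le\psi$ between posets are homotopic.
\item[(C)] Suppose that each simplex $\sigma$ of a complex is assigned a
contractible subcomplex $\Phi(\sigma)$ of another, monotonically in $\sigma$. Then
there is a map sending each $\sigma$ into $\Phi(\sigma)$, and any two such maps are
homotopic.
\item[(Q)] A simplicial map is a homotopy equivalence if the preimage of every
closed simplex is contractible.
\item[(R)] Two posets are homotopy equivalent if their product has a downward
closed subset all of whose fibres, over either factor, are contractible.
\end{itemize}
The fixed-point set of a group acting on a simplicial complex is the order complex
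of the poset of invariant simplices.

\subsection{The combinatorial theorem}

Let $(\Lambda,s)$ be a periodic lattice with complexity $\nu$, and let $X_\ell$ be
the full subcomplex of $X=X(\Lambda)$ on which $\nu\le\ell$. A \emph{symmetry} is a
$\nu$-preserving automorphism commuting with $s$, or a $\nu$-preserving
anti-automorphism conjugating $s$ to $s^{-1}$. If $a$ is a \emph{minimiser} of
$\nu$, then
\begin{equation}\label{eq:min}
 \nu(x\vee a)\le\nu(x)\quad\text{and}\quad\nu(x\wedge a)\le\nu(x)
 \qquad\text{for all }x .
\end{equation}
In particular the minimisers form a sublattice.

\begin{thm}\label{thm:comb}
Let $G$ be a group of symmetries containing $s$, and suppose that
$X_\ell\ne\emptyset$. Then the fixed-point set $X_\ell^G$ is empty or contractible.
It is non-empty if $G$ acts on $X$ through a finite group.
\end{thm}

\begin{proof}
If $s^nx=x$ for some $x$ and some $n>0$, then $\Lambda$ is a point. So assume that
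$\langle s\rangle$ acts freely.

\emph{Step 1: $X_\ell$ is contractible.} Fix a minimiser $a$. For a vertex $v$,
let $\hat v$ be the least element of the orbit $v$ that lies above $a$. For the
vertices of a simplex, these elements form a chain $x_0<\dots<x_r<sx_0$, and this
orders the simplices consistently. Let $B_n\subset X_\ell$ be the full subcomplex
on the vertices with $\hat v\le s^na$. For $n\ge1$ put $x'=x\wedge s^{n-1}a$. By
\eqref{eq:min}, $\hat v\mapsto\hat v'$ sends the vertices of $B_n$ into $B_{n-1}$.
For a simplex of $B_n$ and each $i$, we have
\[
 x_0'\le\dots\le x_i'\le x_i\le\dots\le x_r\le sx_0\wedge s^na=sx_0' .
\]
So these elements span a simplex of $B_n$. The usual triangulation of the prism
gives a homotopy from the identity of $B_n$ to a map into $B_{n-1}$. As $B_0$ is a
point, every $B_n$ is contractible, and so is their increasing union $X_\ell$.

\emph{Step 2: $G$ consists of automorphisms.} By an \emph{invariant chain} we mean
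the union of the orbits in a $G$-invariant simplex of $X$. Suppose that there is
one. As an ordered set it is $\Z$, and $G$ acts on it by translations. Let
$\rho(g)\in\Q$ be the ratio of the translation of $g$ to that of $s$. This
homomorphism does not depend on the chain. Indeed, if $\rho(g)=p/q$, then
$g^qs^{-p}$ fixes a point, so all its orbits are bounded, and it fixes every
invariant chain pointwise.

The image of $\rho$ is $\frac1m\Z$ for some $m$. Let $K=\ker\rho$, choose $\theta$
with $\rho(\theta)=1/m$, and put
\[
 \Lambda'=\{x\in\Lambda: Kx=\{x\}\text{ and }x\le\theta x\}.
\]
This is a non-empty $\theta$-invariant sublattice on which $\theta^m=s$. So
$(\Lambda',\theta)$ is a periodic lattice with complexity $\nu$. The invariant
chains are exactly the chains in $\Lambda'$ that are finite non-empty unions of
$\theta$-orbits. Hence $X_\ell^G$ is homeomorphic to $X(\Lambda')_\ell$, which is
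empty or contractible by Step~1.

Suppose now that $G$ acts on $X$ through a finite group. An element that acts
trivially on $X$ is a power of $s$: after multiplying by a power of $s$ it fixes a
point, so its orbits are bounded and it fixes every $s$-orbit pointwise. Thus the
central subgroup $\langle s\rangle$ has finite index. The transfer gives a
homomorphism $\rho\colon G\to\Q$ with $\rho(s)=1$ and finite kernel $K$. Define $m$
and $\theta$ as before. For a minimiser $a$, put
\[
 y=\bigvee_{k\in K}ka,\qquad z=\bigvee_{i=0}^{m-1}\theta^{-i}y .
\]
Both are minimisers fixed by $K$. Since $\theta^{-m}y=s^{-1}y\le y$, we have
$\theta^{-1}z\le z$. So $Gz$ is an invariant chain of minimisers, and
$X_\ell^G\ne\emptyset$.

\emph{Step 3: $G$ contains an anti-automorphism $\iota$.} Let $G_0$ be the subgroup
of automorphisms. By Step~2 it suffices to show that $X_\ell^G$ is contractible,
and in particular non-empty, whenever $X_\ell^{G_0}\ne\emptyset$. Form
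$(\Lambda',\theta)$ for $G_0$. Since $\Lambda'$ is the union of the
$G_0$-invariant chains, $\iota$ preserves it. Conjugation by $\iota$ negates
$\rho$. So on $\Lambda'$ we have $\iota^2=1$ and $\iota\theta\iota=\theta^{-1}$.
Replacing $(\Lambda,s)$ by $(\Lambda',\theta)$, we may assume that $G$ is generated
by $s$ and the involution $\iota$. Consider the poset
\[
 \cQ=\{x\in\Lambda: x\le\iota x\le sx,\ \nu(x)\le\ell\}.
\]
On a $G$-invariant chain, $\iota$ and $s^{-1}\iota$ act as generating reflections
of the infinite dihedral group. The elements with $x\le\iota x\le sx$ are those
between the two mirrors, so they form a strict fundamental domain. Conversely, a
chain $x_0<\dots<x_r$ in $\cQ$ extends to
\[
 x_0<\dots<x_r\le\iota x_r<\dots<\iota x_0\le sx_0,
\]
and so generates an invariant chain. Thus $X_\ell^G$ is homeomorphic to the order
complex of $\cQ$.

We find a minimiser in $\cQ$. Replacing a minimiser $x$ by $x\wedge\iota x$, we may
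assume that $x\le\iota x\le s^nx$ for some $n$. If $n\ge2$, then
$y=x\vee s^{1-n}\iota x$ is a minimiser with $\iota y=\iota x\wedge s^{n-1}x$, and
$y\le\iota y\le s^{n-1}y$. By induction there is a minimiser $a\in\cQ$.

Let $\cQ_n=\{x\in\cQ:x\ge s^{-n}a\}$. These posets exhaust $\cQ$, and $\cQ_0$ has a
least element. For $n\ge1$ put $u=s^{1-n}a$, so that $u\le\iota u$. For
$x\in\cQ_n$ we have $u\le sx$ and $\iota x\le s\iota u$. Put
\[
 x'=x\wedge\iota u,\qquad x''=x'\vee u .
\]
Both have $\nu\le\ell$, by \eqref{eq:min}. We have $x'\ge s^{-1}u$ and
\[
 x'\le\iota x'=\iota x\vee u\le sx\wedge s\iota u=sx',
\]
so $x'\in\cQ_n$. We also have $x''\ge u$ and
\[
 x''\le\iota x'\wedge\iota u=\iota x''\le\iota x'\le sx'\le sx'',
\]
so $x''\in\cQ_{n-1}$. Both maps preserve the order, and $x\ge x'\le x''$. By (O),
the identity of $\cQ_n$ is homotopic to a map into $\cQ_{n-1}$. Hence every $\cQ_n$
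is contractible, and so is $\cQ$.
\end{proof}

\begin{rem}\label{rem:projection}
Two vertices are at distance at most $n$ in $X$ if and only if they have
representatives with $x\le y\le s^nx$. Indeed, a path lifts to give such
representatives. Conversely, $y\wedge sx$ is a step from $x$ towards $y$, and
$y\vee sx$ is a step from $y$ towards $x$. If $\nu(x),\nu(y)\le\ell$, one of these
two elements has $\nu\le\ell$. By induction $X_\ell$ is isometrically embedded in
$X$. For a knot, Proposition~\ref{prop:join} identifies these steps with Kakimizu's
cut-and-paste operation followed by compressions. That operation is therefore well
defined on isotopy classes.
\end{rem}

\section{Haken manifolds and non-split links}\label{sec:nonsplit}

\begin{proof}[Proof of Theorem~B]
By Theorem~D, the lifts of the elements of $G$ induce a group of symmetries of
$\cL$ that contains $s$ and acts on $X(\cL)$ as $G$ does. Apply
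Theorem~\ref{thm:comb}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The exterior $E(L)$ is irreducible. Put $X=\IS(E(L),\gamma,\alpha)=X(\cL)$. Closed
surfaces in $E(L)$ separate, so deleting the closed components of a vertex of $X$
leaves a spanning surface for $L$. This defines an equivariant simplicial map
$r\colon X_\ell\to\IS_\ell(L)$.

For a simplex $\sigma$ of $\IS(L)$, let $\Lambda_\sigma$ be the sublattice of $\cL$
generated by the orbits corresponding to its vertices. We claim that the vertices
of $X(\Lambda_\sigma)$ have no closed components and span a single simplex
$\hat\sigma$ of $\IS(L)$.

Realise $\sigma$ by disjoint surfaces, and squeeze their curves on each boundary
torus to the one curve of $\gamma$. Let $\cD$ be the set of height functions with
boundary $\gamma$ whose surfaces are unions of components of these surfaces. It is
closed under maximum and minimum. Given $k,k'\in\cD$, push their common components
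slightly apart. This gives a pair with no circles, hence a minimal pair, and it
changes the maximum and the minimum only by an isotopy. These are already reduced
and incompressible. By Proposition~\ref{prop:join} and Lemma~\ref{lem:N}, the image
of $\cD$ in $\cL$ is a sublattice, and it contains $\Lambda_\sigma$. Only finitely
many surfaces occur in $\cD$, and parallel copies of them can be made
simultaneously disjoint. This proves the claim.

Now let $\sigma$ be a $G$-invariant simplex of $\IS_\ell(L)$. Then $G$ acts on the
finite complex $X(\Lambda_\sigma)$ through symmetries of $\Lambda_\sigma$. By
Theorem~\ref{thm:comb},
\[
 \Phi(\sigma)=X(\Lambda_\sigma)_\ell^G\ \subset\ \IS^1_\ell(L)^G\ \subset\ X_\ell^G
\]
is contractible, and it increases with $\sigma$. Assign to each chain of invariant
simplices the value of $\Phi$ at its largest member. By (C) we obtain a map
$j\colon\IS_\ell(L)^G\to\IS^1_\ell(L)^G$ carried by $\Phi$.

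Both $r\circ j$ and the identity are carried by the convex sets
$(\hat\sigma_\ell)^G$. So $\IS_\ell(L)^G$ is a homotopy retract of $X_\ell^G$. On
$\IS^1_\ell(L)^G$, both $j$ and the identity are carried by $\Phi$. So
$\IS^1_\ell(L)^G$ is a homotopy retract of $\IS_\ell(L)^G$. The maps $r$ and $j$
also show that the three fixed-point sets are empty or non-empty together.
Theorem~B finishes the proof.
\end{proof}

\section{Split links}\label{sec:split}

A splitting sphere makes the exterior reducible, and the lemmas of
\S\ref{sec:inputs} no longer apply. We first treat one piece of the exterior, and
then the ways of assembling the pieces. In this section \emph{disjoint} has its
usual meaning, and isotopies may move the boundary.

\subsection{Marked points}

Let $M$ be the exterior of a non-split link $L$. Fix interior points
$p_1,\dots,p_d$, with $d\ge1$, and lifts $\tilde p_a$ to the universal cover
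$\widetilde M$. Define a complex $Y$ like $\IS(L)$, using surfaces that miss the
marked points and isotopies that fix them. The case $d=1$ of the next lemma is in
\cite[\S2]{Banks}, in different language.

\begin{lem}\label{lem:marked}
Surfaces $S,S'$ represent the same vertex of $Y$ if and only if there is an ambient
isotopy $H$ of $M$ from $S$ to $S'$ whose lift has the following property: for each
$a$, the points $\widetilde H_1(\tilde p_a)$ and $\tilde p_a$ lie in the same
component of the complement of the preimage of $S'$.
\end{lem}

\begin{proof}
Necessity is clear. Given $H$, follow it by an isotopy supported off $S'$ that
returns each $\widetilde H_1(\tilde p_a)$ to $\tilde p_a$. Each marked point now
traces a null-homotopic loop. In dimension $3$, the ordered configuration space of
$d$ points has fundamental group $\pi_1(M)^d$. So the isotopy can be deformed,
relative to its ends, into one that fixes the marked points.
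\end{proof}

\begin{prop}\label{prop:marked}
Every non-empty truncation $Y_\ell$ is contractible.
\end{prop}

\begin{proof}
Suppose first that $L$ is fibred, which includes the unknot. Every disjoint family
of incompressible spanning surfaces is then ambient isotopic to a family of fibres.
By Lemma~\ref{lem:marked}, a vertex is determined by the heights of the points
$\tilde p_a$, up to a common constant. Disjoint fibres in cyclic order give chains
of height vectors, and every chain is obtained by placing the points suitably. So
$Y=X(\Z^d)$, where $s$ adds $(1,\dots,1)$. Since $\chi$ is constant,
Theorem~\ref{thm:comb} applies.

Suppose from now on that $L$ is not fibred. By Theorem~C and (Q), it suffices to
show that the preimage $Y_\sigma\subset Y$ of a closed simplex $\sigma$ of $\IS(L)$
is contractible. From a disjoint realisation of $\sigma$, choose one component
$C_j$ in each isotopy class of components. Give them disjoint product
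neighbourhoods $N_j=C_j\times[0,1]$.

\emph{Standard position.} Any disjoint family of surfaces, each isotopic to some
$C_j$, is ambient isotopic to a family of interior levels of the $N_j$. To see this
we use \cite[Proposition~4.8]{Sakuma}: in an irreducible, $\bd$-irreducible Haken
manifold, isotopic incompressible and $\bd$-incompressible surfaces in general
position have a clean product region, which may now have vertical boundary in
$\bd M$. Our surfaces are $\bd$-incompressible; see \cite[\S3.2]{PYZC}. A component
of a spanning surface that lies inside such a region is parallel to its sides
\cite[Corollary~3.2]{Wald68}. So isotopic members of the family form stacks of
parallel copies, and we may assume that there is one member in each class. Move
them onto the $C_j$ one at a time, by pushing across product regions. These regions
contain no member already placed, since such a member is not isotopic to their
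sides.

\emph{Walls.} An ambient isotopy from $C_j$ to itself carries each lift of $C_j$ to
itself. Indeed, it induces an automorphism of the tree dual to the lifts of $C_j$,
which preserves edge orientations and commutes with $\pi_1M$. As $C_j$ is
non-separating, $\pi_1M$ is transitive on vertices. So the automorphism is trivial
if it fixes a vertex. Otherwise its axis is invariant and the tree is a line. Then
$\pi_1C_j$ is normal with quotient $\Z$, and $C_j$ is a fibre by Stallings's
theorem \cite{Stallings}, contrary to assumption.

So the lifts of any surface isotopic to $C_j$ correspond canonically to the lifts
of $C_j$, which we call \emph{walls}. By Lemma~\ref{lem:marked}, a vertex $y$ of
$Y_\sigma$ is determined by its image in $\sigma$ together with the side of each of
its walls on which each $\tilde p_a$ lies.

\emph{Cubes.} Let $T$ be the tree dual to all the walls. The preimages of the $N_j$
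and of their complement divide $\widetilde M$ into blocks, one for each edge or
vertex of $T$. Let $c=(c_1,\dots,c_d)$ be a cell of the cube complex $T^d$. Say
that $y$ \emph{agrees} with $c$ if, for every $a$ and every wall $w\ne c_a$ of $y$,
it places $\tilde p_a$ on the same side of $w$ as $c_a$. A simplex agrees with $c$
if all its vertices do. Agreement passes to smaller simplices and to larger cubes.
Since $T^d$ is contractible, (R) reduces us to checking the two kinds of fibre.

Fix a simplex $\eta$ of $Y_\sigma$. For each $a$, agreement requires $c_a$ to lie
in an intersection of open half-trees, each consisting of an open edge and one of
its sides. This intersection is convex. It is non-empty: put a realisation of
$\eta$ in standard position, carrying the marked points along, and take the block
containing $\tilde p_a$. So the cubes agreeing with $\eta$ form a product of
contractible posets.

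Fix a cube $c$ and a vertex $S$ of $\sigma$. Realise $S$ by levels
$C_j\times\{0\}$, and place each $\tilde p_a$ inside the block of $c_a$. This
defines a vertex $y_0$ that agrees with $c$. Let $\eta$ be any simplex that agrees
with $c$, and put it in standard position. By agreement, the component of the
complement of the lifted family that contains $\tilde p_a$ meets the interior of
the block of $c_a$. So we may move each $\tilde p_a$ into that block without
crossing the family. Adding the levels $C_j\times\{0\}$ now shows that
$\eta\cup\{y_0\}$ is a simplex. Thus the simplices agreeing with $c$ form a cone.
\end{proof}

For simplicial complexes $Y^1,\dots,Y^k$, let $Y^1\boxtimes\dots\boxtimes Y^k$ be
the complex whose vertices are the tuples of vertices, a finite set of tuples
spanning a simplex when each of its projections does.

\begin{lem}\label{lem:product}
Let $\nu_i$ be an integer-valued function on the vertices of $Y^i$, bounded below,
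and suppose that every non-empty truncation of every $Y^i$ is contractible. Then
every non-empty truncation $K_\ell$ of $K=Y^1\boxtimes\dots\boxtimes Y^k$ by
$\sum_i\nu_i$ is contractible.
\end{lem}

\begin{proof}
By (Q), applied to the projections, a $\boxtimes$-product of contractible complexes
is contractible. This settles $\ell=\infty$. For finite $\ell$, let
$U\subset K_\ell$ be the union of the finitely many non-empty subcomplexes
$Y^1_{\ell_1}\boxtimes\dots\boxtimes Y^k_{\ell_k}$ with $\sum_i\ell_i=\ell$. All
their intersections are products of non-empty truncations, so $U$ is contractible.

For a simplex $\sigma$ of $K_\ell$, apply the same construction to its projections
$\sigma^i$. This gives a contractible subcomplex $U(\sigma)\subset U$, increasing
with $\sigma$. By (C) there is a map $K_\ell\to U$ carried by these subcomplexes.
Its composite with the inclusion is carried by the simplices
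$(\sigma^1\boxtimes\dots\boxtimes\sigma^k)_\ell$, as is the identity. So $K_\ell$
is a homotopy retract of $U$.
\end{proof}

\subsection{Trees}

Let $G=G_1*\dots*G_k$ with $k\ge2$, and let $\cP$ be the $G$-set
$\bigsqcup_iG/G_i$. A \emph{$\cP$-tree} is a $G$-tree whose vertex set consists of
$\cP$ and a set of \emph{nodes}, such that every edge joins a node to a vertex of
$\cP$ and every node has valence at least $2$. It is \emph{free} if the nodes have
trivial stabilisers. The quotient of a free $\cP$-tree is a finite tree, because
$G$ is generated by vertex stabilisers.

The components of the complement of $P\in\cP$ are the \emph{branches} at $P$, and
they partition $\cP\setminus\{P\}$. Write $\Theta\ge B$ if, at every $P$, the
partition given by $\Theta$ refines the one given by $B$. This holds exactly when
there is an equivariant simplicial map $\Theta\to B$ that is the identity on $\cP$.
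Indeed, under refinement the neighbours of a node of $\Theta$ are pairwise
separated by no vertex of $\cP$ in $B$, so they have a unique common neighbour
there. A map between free $\cP$-trees is a composite of \emph{elementary folds},
each of which equivariantly identifies two edges at some $P$ that lie in different
orbits.

Let $\cW(G,\cP)$ be the poset of isomorphism classes of free $\cP$-trees. Taking
quotients identifies it with the poset of marked labelled bipartite trees of
McCullough and Miller, ordered by folding. Their theorem \cite[\S4]{MM} says that
\emph{$\cW(G,\cP)$ is contractible when the $G_i$ are non-trivial and freely
indecomposable.} The restriction on the factors is inessential; compare
\cite[\S5]{Griffin}. We also need a relative form.

\begin{lem}\label{lem:MM}
\begin{enumerate}
\item The poset $\cW(G,\cP)$ is contractible for arbitrary groups $G_i$, trivial
ones included.
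\item If $B$ is a $\cP$-tree lying below some free $\cP$-tree, then
$\cW_{\ge B}=\{\Theta\in\cW(G,\cP):\Theta\ge B\}$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Homomorphisms $G_i\to G_i'$ induce maps $G\to G'=G_1'*\dots*G_k'$ and
$\cP\to\cP'$, which we denote by a bar. Given $\Theta$, induce its set of nodes
from $G$ to $G'$, and join $[g',n]$ to $g'\bar P$ for each neighbour $P$ of $n$. We
check that the result is a tree. A fundamental domain for $\Theta$ writes $G$ as
the free product of conjugates $g_iG_ig_i^{-1}$. Let $\psi$ be the automorphism
that conjugates each $G_i$ by $g_i$, and put $h_i=\psi^{-1}(g_i^{-1})$. The
endomorphisms of $G'$ that conjugate each $G_i'$ by $\bar g_i$, and by $\bar h_i$,
are mutually inverse. So $G'$ is the free product of the groups
$\bar g_iG_i'\bar g_i^{-1}$, and our graph is the corresponding Bass--Serre tree.

The construction is functorial and preserves the order. Since $G_i$ is a retract of
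the freely indecomposable group $G_i\times\Z$, the poset $\cW(G,\cP)$ is a retract
of a contractible one.

(2) For a node $n$ of $B$, let $G_n$ be its stabiliser and $\cP_n$ its set of
neighbours. For $\Theta\ge B$, let $\Theta_n$ be the union of the stars of the
nodes of $\Theta$ that map to $n$. The geodesic in $\Theta$ between two vertices of
$\cP_n$ maps to a path in $B$ that visits no vertex of $\cP$ twice. Such a path
stays in the star of $n$. So $\Theta_n$ is a subtree, and it contains $\cP_n$. The
map $\Theta_n/G_n\to\Theta/G$ is injective on edges, so $\Theta_n/G_n$ is a finite
tree. Hence $G_n$ is the free product of the stabilisers of suitable orbit
representatives in $\cP_n$, and $\Theta_n\in\cW(G_n,\cP_n)$.

Conversely, equivariantly replacing the star of each $n$ by an element of
$\cW(G_n,\cP_n)$ gives a free $\cP$-tree above $B$. These constructions are
mutually inverse and preserve the order. So $\cW_{\ge B}$ is the product of the
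posets $\cW(G_n,\cP_n)$ over the finitely many orbits of nodes, and (1) applies.
\end{proof}

\subsection{Sphere systems}

Let $L$ be the split union of non-split links $L_1,\dots,L_k$, with $k\ge2$. Put
$E=E(L)$, with universal cover $\widetilde E$. Then $G=\pi_1E$ is the free product
of the groups $G_i=\pi_1E(L_i)$.

A \emph{splitting system} is a union $\Sigma\subset\Int E$ of disjoint spheres that
cuts $E$ into pieces $R_1,\dots,R_k$ and some punctured $3$-spheres. Here $R_i$ is
$E(L_i)$ with open balls removed, each punctured $3$-sphere has at least two
boundary components, and each sphere of $\Sigma$ has one piece of each kind next to
it.

The tree dual to the preimage of $\Sigma$ in $\widetilde E$ is a free $\cP$-tree,
which we say that $\Sigma$ \emph{realises}. Here $\cP$ is identified with the set of
conjugates of the $G_i$. This set does not depend on $\Sigma$, because each $G_i$
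is either generated by a meridian, or is non-cyclic and freely indecomposable, and
so fixes a vertex in every such tree. For $P\in\cP$, let $\bd_P$ be the union of
the components of $\bd\widetilde E$ whose stabilisers lie in $P$. For every
$\Sigma$, it is the part of $\bd\widetilde E$ in the lifted piece corresponding to
$P$.

\begin{lem}\label{lem:unique}
Splitting systems that realise the same tree are isotopic.
\end{lem}

\begin{proof}
The $E(L_i)$ are aspherical, so $\pi_2E=H_2(\widetilde E)$ is generated by the
lifted spheres of one system, that is, by the edges of its tree. Orient the edges
towards the nodes. If a combination of edges has zero intersection with every arc
joining two components of $\bd\widetilde E$, then its coefficients are equal around
each node, so it is null-homologous. Thus the homotopy class of a lifted sphere is
determined, up to sign, by the way in which it divides $\cP$.

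So corresponding spheres of the two systems are homotopic. Within one system the
spheres are essential, and the only homotopic pairs are the parallel pairs at nodes
of valence $2$. Keep one sphere from each such pair. Laudenbach's theorem
\cite[Th\'eor\`eme III.1.3 and Lemme V.4.2]{Laud} states that homotopic systems of
essential, pairwise non-homotopic spheres are isotopic. This finishes the proof.
\end{proof}

\begin{lem}\label{lem:compatible}
For each simplex $\sigma$ of $\IS(L)$ there is a $\cP$-tree $B(\sigma)$, lying
below some free $\cP$-tree, with the following property. Let $Z$ be the union of
any disjoint representatives of the vertices of $\sigma$. Then a free $\cP$-tree
$\Theta$ is realised by a splitting system disjoint from $Z$ if and only if
$\Theta\ge B(\sigma)$.
\end{lem}

\begin{proof}
\emph{One system.} Take disjoint spheres in $E$ such that any two of the $L_i$ are
separated by one of them, and which meet $Z$ transversally in as few curves as
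possible. Each such curve bounds a disc in $Z$. Surgery along an innermost disc
would preserve the separation property and remove a curve. So the spheres miss $Z$.
Slightly shrink the complementary piece that contains $L_i$, and fill in those of
its complementary balls that miss $L$. The boundary spheres of the resulting $k$
pieces form a splitting system disjoint from $Z$. Let $\Theta_0$ be its tree.

\emph{The tree $B(\sigma)$.} Each lifted component of $Z$ has its boundary in a
single $\bd_P$. Let $Z_P$ be the union of those with boundary in $\bd_P$. For
$Q\ne P$, the set $\bd_Q$ lies in one component of $\widetilde E\setminus Z_P$.
Write $Q\sim_PQ'$ if $\bd_Q$ and $\bd_{Q'}$ lie in the same component.
Equivalently, no single component of $Z_P$ separates them. This condition is
unchanged by isotopies of the individual surfaces, so $\sim_P$ depends only on
$\sigma$.

If $\Theta$ is realised off $Z$, each of its branches at $P$ corresponds to a
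connected set that misses $Z_P$. So its partition at $P$ refines $\sim_P$. In
$\Theta_0$, fold together all edges at each $P$ whose branches lie in the same
class of $\sim_P$. A single fold at $P$ produces a tree, merges two branches at
$P$, and leaves the partitions at the other vertices of $\cP$ unchanged. So the
result is a $\cP$-tree $B(\sigma)$ whose partitions are exactly the $\sim_P$. This
proves the ``only if'' statement.

\emph{All systems.} By Lemma~\ref{lem:MM}, $\cW_{\ge B(\sigma)}$ is connected. It
therefore suffices to consider an elementary fold $\Theta\to\Theta'$ at $P$ within
this poset, and to show that if one of the two trees is realised off $Z$, then so
is the other.

Suppose that $\Theta$ is. The two folded edges are lifts of different spheres on
the boundary of some $R_i$. Since $\Theta'\ge B(\sigma)$, these lifts are joined by
a path in the lifted piece $P$ that misses $Z_P$. Perturb its projection to an
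embedded arc in $R_i\setminus Z$. Tubing the two spheres together along this arc
realises $\Theta'$.

Suppose that $\Theta'$ is. The node created by the fold corresponds to a punctured
$3$-sphere, which misses $Z$. Its boundary spheres, other than the one facing $P$,
are divided into two non-empty sets by the two nodes of $\Theta$. Choose a properly
embedded disc in the punctured $3$-sphere that separates the two sets and has its
boundary on the sphere facing $P$. Surgery along this disc realises $\Theta$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem~A]
For non-split links this is Theorem~C with $G$ trivial. Let $L$ be split, and
suppose that $\IS_\ell(L)\ne\emptyset$. Relate a simplex $\sigma$ of $\IS_\ell(L)$
to a tree $\Theta\in\cW(G,\cP)$ if $\Theta\ge B(\sigma)$. This relation passes to
smaller simplices and to larger trees. The fibre over $\sigma$ is
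$\cW_{\ge B(\sigma)}$, which is contractible by Lemma~\ref{lem:MM}.

Fix $\Theta$ and a splitting system $\Sigma$ that realises it. One exists by the
last part of the proof of Lemma~\ref{lem:compatible}, applied with $Z$ empty and
with $\cW(G,\cP)$ in place of $\cW_{\ge B(\sigma)}$. By Lemmas
\ref{lem:compatible} and \ref{lem:unique}, the fibre over $\Theta$ consists of the
simplices of $\IS_\ell(L)$ that can be realised in $R_1\cup\dots\cup R_k$.

Each ball of $E(L_i)\setminus R_i$ contains a component of $L$; mark a point of
that component. Let $Y^i$ be the complex of Proposition~\ref{prop:marked} for
$E(L_i)$ with these marked points. Shrinking the balls identifies $Y^i$ with the
complex of incompressible spanning surfaces in $R_i$. So the fibre is the image of
a simplicial map
\[
 (Y^1\boxtimes\dots\boxtimes Y^k)_\ell\longrightarrow\IS_\ell(L).
\]
This map is injective. Indeed, an ambient isotopy of $E$ between two surfaces
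disjoint from $\Sigma$ extends, over the solid tori around $L\setminus L_i$, to an
isotopy of $E(L_i)$. During it each marked point stays in its solid torus, and
hence in its ball. By Lemma~\ref{lem:marked}, the parts of the two surfaces in
$R_i$ represent the same vertex of $Y^i$.

The truncated product is non-empty. To see this, note that any vertex of
$\IS_\ell(L)$ misses some splitting system, so it is a union of incompressible
spanning surfaces for the $L_i$. Each of these can be isotoped in $E(L_i)$ off the
marked points. So the fibre over $\Theta$ is contractible, by
Proposition~\ref{prop:marked} and Lemma~\ref{lem:product}. By (R), $\IS_\ell(L)$ is
homotopy equivalent to $\cW(G,\cP)$, which is contractible.
\end{proof}

\subsection{Where the method stops}

For split links we have proved contractibility with Kakimizu's adjacency only. We
do not treat their fixed-point sets, the stricter adjacency used in \cite{Banks},
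or reducible manifolds other than link exteriors. In Theorem~D we allow closed
components that do not bound pockets, and we do not know whether the surfaces
without closed components always form a lattice. Finally, no metric enters our
arguments, so they say nothing about the area sublevels considered in \cite{PYZC}.

\end{document}
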